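\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bomega}{\boldsymbol{\omega}}

\begin{document}
\title{A Short Proof of the Optimal Power Allocation and User Association Rule for Massive MIMO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits a result of Van Chien, Bj\"ornson, and Larsson on the multi-cell Massive MIMO (multiple-input multiple-output) downlink with non-coherent joint transmission: power minimization under spectral efficiency (SE) constraints is a linear program, and a user is served only by the base stations (BSs) that minimize an explicit ratio. We give a short proof that starts from the signal model. The SE bound comes from estimating one scalar. Its closed forms for maximum ratio transmission (MRT) and zero forcing (ZF) come from the mean and variance of one inner product. The association rule comes from one nearest-point argument, and no duality theorem is assumed. The same argument yields an optimal solution in which every minimizing BS transmits, a part of the original statement that its proof leaves open.
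\end{abstract}

\section{Introduction}

A cellular network must decide which BSs serve each user and how much power they spend. The first decision appears combinatorial, but it can be absorbed into the second if several BSs may send independent data streams to one user. For instantaneous channel knowledge, this approach was developed through convex optimization in \cite{BKD,Li}. Van Chien, Bj\"ornson, and Larsson \cite{CBL} carried it over to Massive MIMO with estimated channels and ergodic SE targets. Their main result is the BS-user association rule \cite[Th.~3]{CBL}. It rests on an SE bound \cite[Th.~1]{CBL}, two closed forms \cite[Cors.~1 and 2]{CBL}, and a linear program \cite[Th.~2]{CBL}.

The proofs occupy four appendices of \cite{CBL}, to which the conference version \cite{CBLconf} also refers. The worst-case noise theorem of \cite{HH} is applied to each stream, and the resulting rates are telescoped. MRT and ZF are then evaluated separately with random-matrix moment formulas. Finally, the Lagrangian is turned into a quadratic form and differentiated, with strong duality taken as known.

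Other known tools can replace parts of this argument. The streams can be bounded jointly as a vector, as done for multi-antenna users in \cite{MND}, at the price of matrix-valued estimation, determinants, and the matrix inversion lemma. The differentiation can be replaced by complementary slackness. However, this still needs strong duality, usually derived from Farkas' lemma, and it only shows which BSs must be silent. To show that the others can all be active, one would further invoke the strict complementarity theorem of Goldman and Tucker \cite{GT}.

In this paper we prove the whole chain without these tools, keeping the theorem numbers of \cite{CBL}. The simplifications are the following:
\begin{itemize}
\item All streams intended for a user are merged into one Gaussian scalar. The SE bound is then a single line of inequalities, with no per-stream interference terms and no matrices.
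\item MRT and ZF are handled together. Apart from the array gain, they differ only in whether a certain variance equals one or zero.
\item We start from an optimal allocation with the fewest active constraints. One nearest-point step then produces the multipliers, the zero duality gap, and the exact serving sets at once. This step is valid for general fading and precoding.
\end{itemize}

The underlying ideas are classical, and our contribution is the shorter route built from them. Bounding entropy by a linear estimation error follows M\'edard \cite{Medard}. Precoding from the pilot observations is as in \cite{MLYN,IKBL}, and the projection view of ZF is standard \cite[Ch.~8]{TV}. The nearest-point step is a known proof of Stiemke's lemma \cite{Stiemke}; separating a subspace from a simplex in this way is familiar from arbitrage theory \cite{HP}. The last step of our proof is ordinary complementary slackness.

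Section~\ref{sec:model} describes the model and the SE bounds, and Section~\ref{sec:problem} poses the optimization problem. Section~\ref{sec:solution} states the linear program and the association rule. Section~\ref{sec:examples} examines the precise form of the rule by examples, and Section~\ref{sec:conclusion} concludes. The three main arguments are in the Appendix.

\textit{Notations:} Vectors and matrices are set in bold, and $(\cdot)^T$, $(\cdot)^H$, and $\|\cdot\|$ denote transpose, conjugate transpose, and Euclidean norm. We write $\E$ for expectation, $\Var$ for variance, $I$ for mutual information, $\mathsf{h}$ for differential entropy, and $\CN$ for a circularly symmetric complex Gaussian law. The index $i$ runs over BSs, while $k$ and $t$ run over users.

\section{System Model and Achievable Performance} \label{sec:model}

We use the model of \cite{CBL}, in which $L$ BSs with $M$ antennas each serve $K$ single-antenna users in time-division duplex. The channel $\mathbf{h}_{i,k}\in\mathbb{C}^M$ between BS $i$ and user $k$ is drawn independently in each coherence interval of $\tau_c$ symbols. Pilots occupy $\tau_p<\tau_c$ symbols, and a fraction $\gamma^{\mathrm{DL}}>0$ of the rest carries downlink data. We set $\kappa=\gamma^{\mathrm{DL}}(1-\tau_p/\tau_c)$. By Rayleigh fading we mean that the channels are independent with $\mathbf{h}_{i,k}\sim\CN(\mathbf{0},\beta_{i,k}\mathbf{I}_M)$ and $\beta_{i,k}>0$.

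\subsection{Uplink Channel Estimation}

There are $N$ orthogonal pilots in use, each of squared norm $\tau_p$. User $k$ sends pilot $\pi(k)$ with power $p_k>0$, and $\mathcal{P}_k=\{t:\pi(t)=\pi(k)\}$. By correlating with this pilot, BS $i$ observes $\tau_p\sum_{t\in\mathcal{P}_k}\sqrt{p_t}\,\mathbf{h}_{i,t}$ in independent $\CN(\mathbf{0},\tau_p\sigma_{\mathrm{UL}}^2\mathbf{I}_M)$ noise. Let $\mathbf{z}_{i,\pi(k)}$ be this observation scaled to unit variance per entry. Under Rayleigh fading, $\mathbf{z}_{i,1},\ldots,\mathbf{z}_{i,N}$ are independent $\CN(\mathbf{0},\mathbf{I}_M)$ vectors. Define $\mathbf{e}_{i,k}$ by
\begin{equation} \label{eq:split}
\mathbf{h}_{i,k}=\sqrt{\theta_{i,k}}\,\mathbf{z}_{i,\pi(k)}+\mathbf{e}_{i,k},
\qquad
\theta_{i,k}=\frac{p_k\tau_p\beta_{i,k}^2}{\tau_p\sum_{t\in\mathcal{P}_k}p_t\beta_{i,t}+\sigma_{\mathrm{UL}}^2}.
\end{equation}
Since $\E\{\mathbf{h}_{i,k}\mathbf{z}_{i,\pi(k)}^H\}=\sqrt{\theta_{i,k}}\,\mathbf{I}_M$, the vector $\mathbf{e}_{i,k}$ is uncorrelated with all the observations. By joint Gaussianity it is independent of them, with law $\CN(\mathbf{0},(\beta_{i,k}-\theta_{i,k})\mathbf{I}_M)$. The first term in \eqref{eq:split} is thus the minimum mean square error channel estimate.

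\subsection{Downlink Data Transmission Model}

The fading distribution is arbitrary in this subsection. BS $i$ sends a symbol $s_{i,t}\sim\CN(0,1)$ to user $t$ with power $\rho_{i,t}\ge0$, and it \emph{serves} this user if $\rho_{i,t}>0$. The precoder $\mathbf{w}_{i,t}$ is formed in each interval by a fixed rule that does not depend on these powers, and $\E\{\|\mathbf{w}_{i,t}\|^2\}=1$. User $k$ knows only the channel statistics and receives
\begin{equation} \label{eq:signal}
y_k=\sum_{i,t}\sqrt{\rho_{i,t}}\,g_{i,t}^k s_{i,t}+n_k,
\qquad g_{i,t}^k=\mathbf{h}_{i,k}^H\mathbf{w}_{i,t},
\end{equation}
where $n_k\sim\CN(0,\sigma_{\mathrm{DL}}^2)$ and $\sigma_{\mathrm{DL}}^2>0$. The symbols and the noise are independent of one another and of the gains $g_{i,t}^k$, which have finite second moments. We define
\begin{equation} \label{eq:coefficients}
a_{i,k}=|\E\{g_{i,k}^k\}|^2,
\qquad
d_{i,t}^k=\begin{cases}\Var\{g_{i,k}^k\}, & t=k,\\ \E\{|g_{i,t}^k|^2\}, & t\ne k,\end{cases}
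\end{equation}
and split the received power $\E\{|y_k|^2\}=U_k+D_k$ into a useful part and a disturbance,
\begin{equation} \label{eq:UD}
U_k=\sum_i a_{i,k}\rho_{i,k},
\qquad
D_k=\sum_{i,t}d_{i,t}^k\rho_{i,t}+\sigma_{\mathrm{DL}}^2 .
\end{equation}

\begin{theorem} \label{th:rate}
With successive decoding of its $L$ streams, user $k$ can achieve every ergodic sum SE below
\begin{equation} \label{eq:rate}
R_k=\kappa\log_2(1+U_k/D_k)\quad\textrm{[bit/symbol]}.
\end{equation}
In particular, $R_k$ is a lower bound on its ergodic sum capacity.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:rate}.
\end{proof}

The ratio $U_k/D_k$ is exactly the effective signal-to-interference-and-noise ratio in \cite[Th.~1]{CBL}. What matters for the optimization is that both $U_k$ and $D_k$ are affine in the powers.

\subsection{Achievable Spectral Efficiency under Rayleigh Fading}

MRT uses $\mathbf{w}_{i,t}=\mathbf{z}_{i,\pi(t)}/\sqrt{M}$. For ZF, fix an integer $J$ with $N\le J<M$ and let $\mathbf{Z}_i=[\mathbf{z}_{i,1},\ldots,\mathbf{z}_{i,J}]$, where any columns beyond the $N$th are independent $\CN(\mathbf{0},\mathbf{I}_M)$ vectors drawn by the BS. ZF uses $\mathbf{w}_{i,t}=\mathbf{r}/\sqrt{\E\{\|\mathbf{r}\|^2\}}$, where $\mathbf{r}$ is column $\pi(t)$ of $\mathbf{Z}_i(\mathbf{Z}_i^H\mathbf{Z}_i)^{-1}$. Let $\mathbf{1}_k(t)$ be one if $t\in\mathcal{P}_k\setminus\{k\}$ and zero otherwise.

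\begin{corollary} \label{cor:closed}
Under Rayleigh fading, the coefficients in \eqref{eq:coefficients} are
\begin{equation} \label{eq:closed}
a_{i,k}=G\theta_{i,k},
\qquad
d_{i,t}^k=G\theta_{i,k}\mathbf{1}_k(t)+c_{i,k},
\end{equation}
with the following parameters:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Precoding & $G$ & $c_{i,k}$\\ \hline
MRT & $M$ & $\beta_{i,k}$\\ \hline
ZF & $M-J$ & $\beta_{i,k}-\theta_{i,k}$\\ \hline
\end{tabular}
\end{center}
\end{corollary}
\begin{proof}
See Appendix~\ref{app:closed}.
\end{proof}

\begin{remark}
With $J=K$, these are the formulas of \cite[Cors.~1 and 2]{CBL} for every pilot assignment. If the pilots are distinct, our ZF precoder is also the one in \cite{CBL}. If a pilot is reused, the Gram matrix inverted in \cite{CBL} is singular, because some estimates are parallel. The extra columns give a well-defined precoder that attains the formula stated there. The choice $J=N$ gives full-pilot ZF \cite{IKBL}, whose array gain is larger under reuse.
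\end{remark}

\section{Downlink Transmit Power Optimization} \label{sec:problem}

BS $i$ radiates the power $\sum_t\rho_{i,t}$, has the budget $P_{\max,i}$, and consumes $\Delta_i>0$ units of power per radiated unit. Given SE targets $\xi_k>0$, the problem is to select the allocation $\brho=(\rho_{i,t})$ that solves
\begin{equation} \label{eq:problem}
\begin{aligned}
&\underset{\brho\succeq0}{\textrm{minimize}} && P(\brho)=\sum_{i,t}\Delta_i\rho_{i,t}\\
&\textrm{subject to} && R_k\ge\xi_k,\ \forall k, \qquad \sum_t\rho_{i,t}\le P_{\max,i},\ \forall i.
\end{aligned}
\end{equation}
Set $\hat\xi_k=2^{\xi_k/\kappa}-1$ and $b_{i,k}=a_{i,k}/\hat\xi_k$. Since the association rule divides by $b_{i,k}$, we assume $a_{i,k}>0$. This is automatic for MRT and ZF by \eqref{eq:closed}.

\section{Optimal Power Allocation and User Association} \label{sec:solution}

This section first gives the linear form of \eqref{eq:problem} and then identifies the serving BSs. Both results apply to the general coefficients \eqref{eq:coefficients}.

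\subsection{Optimal Solution with Linear Programming}

\begin{theorem} \label{th:lp}
Problem \eqref{eq:problem} is the linear program of minimizing $P(\brho)$ subject to
\begin{equation} \label{eq:lp}
F_k(\brho):=\sum_i b_{i,k}\rho_{i,k}-D_k\ge0,
\qquad
B_i(\brho):=P_{\max,i}-\sum_t\rho_{i,t}\ge0,
\qquad
\rho_{i,t}\ge0,
\end{equation}
for all $i$, $k$, and $t$.
\end{theorem}
\begin{proof}
Since $D_k>0$, the condition $R_k\ge\xi_k$ is equivalent to $U_k/\hat\xi_k-D_k\ge0$, which is affine by \eqref{eq:UD}.
\end{proof}

Inserting \eqref{eq:closed} gives the program in \cite[Th.~2]{CBL}.

\subsection{BS-User Association Principle}

For multipliers $\lambda_k,\mu_i\ge0$, the Lagrangian is $\mathcal{L}=P-\sum_k\lambda_kF_k-\sum_i\mu_iB_i$. Collecting the coefficient of each power gives
\begin{equation} \label{eq:lagrangian}
\mathcal{L}(\brho)=\mathcal{L}(\mathbf{0})+\sum_{i,t}b_{i,t}(q_{i,t}-\lambda_t)\rho_{i,t},
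\qquad
q_{i,t}=\frac{\Delta_i+\sum_k\lambda_kd_{i,t}^k+\mu_i}{b_{i,t}}.
\end{equation}
As in \cite{CBL}, multipliers are called \emph{optimal} if they maximize the dual function $\inf_{\brho\succeq0}\mathcal{L}(\brho)$. The main theorem is as follows.

\begin{theorem} \label{th:association}
Suppose that \eqref{eq:problem} is feasible, and let $\mathcal{S}_t=\operatorname{argmin}_i q_{i,t}$.
\begin{itemize}
\item[(a)] For every optimal allocation and all optimal multipliers, the BSs that serve user $t$ form a non-empty subset of $\mathcal{S}_t$, and $\lambda_t=\min_i q_{i,t}$. Hence, exactly one BS serves the user if $\mathcal{S}_t$ has one element.
\item[(b)] There exist an optimal allocation and optimal multipliers for which every user $t$ is served by all BSs in $\mathcal{S}_t$. For this pair, several BSs serve the user if and only if $\mathcal{S}_t$ has several elements.
\end{itemize}
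For MRT or ZF under Rayleigh fading, the set is
\begin{equation} \label{eq:rule}
\mathcal{S}_t=\underset{i}{\operatorname{argmin}}\;
\frac{\Delta_i+\sum_k\lambda_kG\theta_{i,k}\mathbf{1}_k(t)+\sum_k\lambda_kc_{i,k}+\mu_i}{G\theta_{i,t}/\hat\xi_t}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:association}.
\end{proof}

The ratio $q_{i,t}$ is the price of delivering useful signal from BS $i$ to user $t$. Its numerator charges for consumed power, for the disturbance caused to the users, and for the use of a limited budget. Each user is served only at the lowest price.

\begin{remark} \label{rem:reading}
The numerator in \eqref{eq:rule} is the $i$th entry of $\mathbf{a}_t+\lambda_t\mathbf{b}_t$ in the notation of \cite[Sec.~IV-B]{CBL}. In the arXiv text of \cite[Th.~3]{CBL}, this entry is misprinted with $\theta_{i,k}$ in place of $G\theta_{i,k}$ and $\sum_i\mu_i$ in place of $\mu_i$. That text also asserts that several BSs serve a user whenever $\mathcal{S}_t$ has several elements, although its proof gives only the inclusion in (a). The assertion holds for a suitable optimal pair by (b), but not for every pair. The weaker wording in \cite{CBLconf}, which claims service by a subset, is covered by (a).
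\end{remark}

\section{Numerical Examples} \label{sec:examples}

Three exactly solvable examples support Remark~\ref{rem:reading}. Take MRT with $L=2$, $K=1$, $M=4$, $\sigma_{\mathrm{DL}}^2=3$, a common budget $P_{\max}$, and $\beta_{i,1}=p_1=\tau_p=\sigma_{\mathrm{UL}}^2=\hat\xi_1=1$. Dropping the user index, we have $b_i=2$ and $c_i=1$. The SE constraint is $\rho_1+\rho_2\ge3$, and $q_i=(\Delta_i+\lambda+\mu_i)/2$. The dual function equals $3\lambda-P_{\max}(\mu_1+\mu_2)$ if $\lambda\le\min_i(\Delta_i+\mu_i)$, and $-\infty$ otherwise. In each row below it equals the cost, so the allocation and the multipliers are both optimal.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Example & $(\Delta_1,\Delta_2)$ & $P_{\max}$ & $(\rho_1,\rho_2)$ & $\lambda$ & $(\mu_1,\mu_2)$ & $(q_1,q_2)$ & Cost\\ \hline
1 & $(1,2)$ & $2$ & $(2,1)$ & $2$ & $(1,0)$ & $(2,2)$ & $4$\\ \hline
2 & $(1,1)$ & $4$ & $(3,0)$ & $1$ & $(0,0)$ & $(1,1)$ & $3$\\ \hline
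3 & $(1,2)$ & $3$ & $(3,0)$ & $2$ & $(1,0)$ & $(2,2)$ & $3$\\ \hline
\end{tabular}
\end{center}

In Example~1, using $\mu_1+\mu_2$ in place of $\mu_i$ would exclude BS~2, which transmits in every feasible allocation. In Examples~2 and~3 the prices tie while only one BS transmits. The optimal multipliers are unique in Example~2, and the optimal allocation is unique in Example~3. Consequently, neither member of the pair in Theorem~\ref{th:association}(b) can be prescribed arbitrarily.

\section{Conclusion} \label{sec:conclusion}

This paper derived the SE bound, the linear program, and the association rule of \cite{CBL} from the signal model by three elementary arguments. No worst-case noise theorem, Wishart moment formula, or duality theorem was needed. The rule holds for general fading and precoding, and for a suitable optimal solution it describes the serving sets exactly.

\appendices

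\section{Proof of Theorem~\ref{th:rate}} \label{app:rate}

We code across coherence intervals, separately for each symbol position, and treat the symbols of other users as noise. Then \eqref{eq:signal} is a memoryless multiple-access channel with independent inputs $\mathbf{s}_k=(s_{1,k},\ldots,s_{L,k})$. By the coding theorem for such channels \cite[Ch.~15]{CT}, successive decoding achieves every sum rate below
$\sum_i I(s_{i,k};y_k\mid s_{1,k},\ldots,s_{i-1,k})=I(\mathbf{s}_k;y_k)$.

We may assume $U_k>0$. Consider the scalar
\[
u=\sum_i\sqrt{\rho_{i,k}}\,\E\{g_{i,k}^k\}\,s_{i,k}\sim\CN(0,U_k).
\]
We have $\E\{y_ku^*\}=U_k$ and $\E\{|y_k|^2\}=U_k+D_k$. With $\alpha=U_k/(U_k+D_k)$, it follows that $\E\{|u-\alpha y_k|^2\}=U_kD_k/(U_k+D_k)$. Therefore,
\[
I(\mathbf{s}_k;y_k)\ \ge\ I(u;y_k)\ \ge\ \mathsf{h}(u)-\mathsf{h}(u-\alpha y_k)\ \ge\ \log_2(1+U_k/D_k).
\]
The first inequality holds since $u$ is a function of $\mathbf{s}_k$, and the second since conditioning reduces entropy. The third holds since a complex variable with second moment $v$ has entropy at most $\log_2(\pi e v)$, with equality for $\CN(0,v)$. Multiplying by the data fraction $\kappa$ gives \eqref{eq:rate}.

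\section{Proof of Corollary~\ref{cor:closed}} \label{app:closed}

Fix $i,k,t$ and put $X=\mathbf{z}_{i,\pi(k)}^H\mathbf{w}_{i,t}$. Let $\delta=1$ if $t\in\mathcal{P}_k$ and $\delta=0$ otherwise. We claim that $X$ has mean $\delta\sqrt{G}$, and variance $1$ for MRT and $0$ for ZF.

For MRT, $\sqrt{M}X$ is a sum of $M$ independent terms of mean $\delta$ and variance $1$: each is a unit exponential variable if $\delta=1$, and a product of two independent $\CN(0,1)$ variables if $\delta=0$.

For ZF, let $\mathbf{v}$ be the component of $\mathbf{z}_{i,\pi(t)}$ orthogonal to the other $J-1$ columns of $\mathbf{Z}_i$. Then $\mathbf{r}=\mathbf{v}/\|\mathbf{v}\|^2$, because both vectors lie in the column space and have inner product $1$ with column $\pi(t)$ and $0$ with the others. Given those other columns, $\mathbf{v}$ is standard complex Gaussian in dimension $G+1$, so $\|\mathbf{v}\|^2$ has density $x^Ge^{-x}/G!$. Hence $\E\{\|\mathbf{r}\|^2\}=\int_0^\infty x^{G-1}e^{-x}\,dx/G!=1/G$ and $X=\delta\sqrt{G}$. This proves the claim.

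By \eqref{eq:split}, $g_{i,t}^k=\sqrt{\theta_{i,k}}\,X+\mathbf{e}_{i,k}^H\mathbf{w}_{i,t}$. Since $\mathbf{e}_{i,k}$ is independent of $(X,\mathbf{w}_{i,t})$, the last term has mean zero, has variance $\beta_{i,k}-\theta_{i,k}$, and is uncorrelated with $X$. Thus
\[
\E\{g_{i,t}^k\}=\delta\sqrt{G\theta_{i,k}},
\qquad
\Var\{g_{i,t}^k\}=\theta_{i,k}\Var\{X\}+\beta_{i,k}-\theta_{i,k}=c_{i,k},
\]
which gives \eqref{eq:closed}.

\section{Proof of Theorem~\ref{th:association}} \label{app:association}

The feasible set is compact, so the minimum cost $P^\star$ is attained. Choose an optimal $\brho^\star$ at which the fewest constraints in \eqref{eq:lp}, including the sign constraints, are active. Write the active ones as $f_1\ge0,\ldots,f_m\ge0$, and put $f_0=P^\star-P$. These affine functions all vanish at $\brho^\star$, so
\[
V=\{(f_0(\brho),\ldots,f_m(\brho)):\brho\in\mathbb{R}^{LK}\}
\]
is a linear subspace. It contains no non-zero vector with non-negative entries. Indeed, if some $\brho$ gave such a vector, a small step from $\brho^\star$ towards $\brho$ would stay feasible and keep the inactive constraints inactive. It would either lower the cost, or keep the cost and release an active constraint. Both contradict the choice of $\brho^\star$.

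The orthogonal projection of the probability simplex of $\mathbb{R}^{m+1}$ onto $V^\perp$ is therefore a compact convex set that misses the origin. Its shortest vector $\bomega$ satisfies $\bomega^T\mathbf{x}\ge\|\bomega\|^2>0$ for every $\mathbf{x}$ in the set, since otherwise a small step towards $\mathbf{x}$ would shorten it. Taking $\mathbf{x}$ to be the projection of the $j$th unit vector shows that $\omega_j>0$ for every $j$.

Because $\bomega\perp V$, the function $\sum_j\omega_jf_j$ is identically zero. Give the active constraints the weights $\omega_j/\omega_0$ and the others the weight zero, and call the weights of $F_k$, $B_i$, and $\rho_{i,t}$ respectively $\lambda_k$, $\mu_i$, and $\nu_{i,t}$. The identity becomes
\begin{equation} \label{eq:identity}
\mathcal{L}(\brho)=P^\star+\sum_{i,t}\nu_{i,t}\rho_{i,t},
\qquad \nu_{i,t}\ge0,
\qquad \nu_{i,t}=0\iff\rho_{i,t}^\star>0.
\end{equation}
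These multipliers have dual value $P^\star$. None can do better, since $\mathcal{L}\le P$ on the feasible set. Hence the optimal multipliers are precisely those with dual value $P^\star$.

To prove (a), take any optimal multipliers and any optimal allocation $\check{\brho}$. Since $\mathcal{L}(\check{\brho})\le P^\star=\inf_{\brho\succeq0}\mathcal{L}(\brho)$, this allocation minimizes the affine function \eqref{eq:lagrangian} over $\brho\succeq0$. This forces $q_{i,t}\ge\lambda_t$, with equality whenever $\check\rho_{i,t}>0$. Some BS serves user $t$, because $F_t(\check{\brho})\ge0$ and $D_t>0$. Thus $\lambda_t=\min_iq_{i,t}$, and every serving BS lies in $\mathcal{S}_t$.

To prove (b), take $\brho^\star$ and the multipliers in \eqref{eq:identity}. Comparing coefficients with \eqref{eq:lagrangian} gives $\nu_{i,t}=b_{i,t}(q_{i,t}-\lambda_t)$, so $i\in\mathcal{S}_t$ if and only if $\rho_{i,t}^\star>0$. Finally, \eqref{eq:rule} follows by inserting \eqref{eq:closed} into $q_{i,t}$.

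\end{document}
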